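\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}\newcommand\F{\mathbb F}
\newcommand\cL{\mathcal L}\newcommand\cH{\mathcal H}\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}\newcommand\cW{\mathcal W}
\newcommand\ST{\mu_{\mathrm{ST}}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Frob}{Frob}
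\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On the rank, the torsion, and the bias in the sign of Frobenius traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G10, 11F30, 11N05}

\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over the function field of a variety over $\Q$. We study Mazur's race between the reductions of $E$ with positive and with negative Frobenius trace. Unless $E$ comes from a one-parameter family that is not modular, we prove an unconditional asymptotic formula for the lead in this race. Its constant is $-16r/(3\pi)+\kappa$, where $r$ is the Mordell--Weil rank. The first term is the one predicted by Sarnak and by Mazur and Stein for curves over $\Q$. The second is absent from their prediction. It depends on the Galois action on torsion points, no character of the Sato--Tate group detects it, and it can outweigh any given rank. For modular families with marked points we find the second-order term of the averaged Sato--Tate law for every interval. The main analytic tool is a theorem of Bombieri--Vinogradov type for newforms of weight up to $\sqrt x/(\log x)^{B}$.
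\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: intro}

Let $K$ be the function field of a geometrically irreducible variety of dimension $d\geq 1$ over $\Q$. Let $E$ be an elliptic curve over $K$ with transcendental $j$-invariant, and let $r$ be the rank of $E(K)$. Choose a \emph{model} $S$, that is, an integral scheme of finite type over $\Z$ with function field $K$ over which $E$ extends to an elliptic curve. For a closed point $s$ of $S$, write $|s|$ for the size of its residue field and $a_s$ for the Frobenius trace of the fiber. We are interested in the difference
$$
D_S(x):=\#\{|s|\leq x: a_s>0\}-\#\{|s|\leq x: a_s<0\}
$$
and, for a bounded function $\varphi$ on $[-2,2]$, in the averages
\begin{equation}\label{equation: Mp}
M_p(\varphi)=M_p(E/K,\varphi):=\frac1{\#S(\F_p)}\sum_{s\in S(\F_p)}\varphi(a_s/\sqrt p)\,.
\end{equation}
A change of model alters $M_p(\varphi)$ by $O(1/p)$. By Birch \cite{Bir68} and Deligne \cite{Del80}, the measures $M_p$ tend to the Sato--Tate measure $\ST=\frac1{2\pi}\sqrt{4-u^2}\,du$. This measure is symmetric, so the sign of $D_S(x)$ is decided by the error term.

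For a curve over $\Q$, Mazur \cite{Maz08} observed that the analogous difference $\sum_{p\leq x}\sgn(a_p)$ leans to the negative side when the rank is large. Sarnak \cite{Sar07} explained this through the zeros of the symmetric power $L$-functions. His method was developed by Fiorilli \cite{Fio14} and Devin \cite{Dev20}, and Fit\'e and Guitart \cite{FG19} applied it to the virtual characters of an arbitrary Sato--Tate group. The link with the rank obtained in this way rests on the Riemann Hypothesis and on the Birch and Swinnerton-Dyer conjecture. It also requires a sufficiently regular test function, so it does not reach the sign function itself. By expanding the sign function in characters and adding up their contributions formally, Mazur and Stein \cite{MS13} arrive at the conjecture that $\frac{\log x}{\sqrt x}\sum_{p\leq x}\sgn(a_p)$ has mean
\begin{equation}\label{equation: MS}
\frac2\pi-\frac{16}{3\pi}\,r+\big(\text{a series in the analytic ranks of }\Sym^3E,\ \Sym^5E,\dots\big)\,.
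\end{equation}

In families, the effect of the rank on the first moment of $a_s$ is the subject of Nagao's conjecture (see \cite{RS98}, \cite{Waz03}). Higher odd moments with congruence conditions are bounded in \cite{BKP21}. For sharp cutoffs, results such as \cite{BS09} give upper bounds for the error term in the averaged Sato--Tate law. We know of no earlier asymptotic formula for this error term, and the purpose of this article is to prove one.

Two definitions are needed to state it. Let $G\subseteq\GL_2(\widehat\Z)$ be the image of the Galois representation on the torsion of $E/K$. It is open and has surjective determinant. For $a\in\Z$, let $\rho_n(a)$ be $n$ times the proportion of elements of $G$ with trace congruent to $a$ modulo $n$. If $N$ is any multiple of the level of $G$, set
\begin{equation}\label{equation: kappa}
\rho(a):=\rho_N(a)\prod_{\ell\nmid N}\rho_\ell(a)\,,\qquad
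\kappa:=\frac2\pi\lim_{Y\to\infty}\sum_{a\geq1}\big(\rho(a)-\rho(-a)\big)e^{-a/Y}\,.
\end{equation}
Thus $\frac2\pi\rho(a)$ is the Lang--Trotter constant \cite{LT76} attached to $G$ and $a$. Lemma~\ref{lemma: abel} shows that the limit exists and evaluates it. If $-1\in G$, then $\rho$ is even and $\kappa=0$.

Next, write $E$ as $y^2=x^3+a_4x+a_6$ and let $z$ be an indeterminate. The elements $z^4a_4$ and $z^6a_6$ of $K(z)$ are algebraically independent. We say that $E$ is \emph{of congruence type} if the algebraic closure of $\Q(z^4a_4,z^6a_6)$ in $K(z)$ is contained in a division field of the curve $y^2=x^3+z^4a_4x+z^6a_6$ over $\Q(z^4a_4,z^6a_6)$. Geometrically, the family is then pulled back from a modular curve by a map with geometrically irreducible generic fiber. The universal curve with any prescribed rational torsion and any number of marked points is of this type.

Put $\varphi_t(u):=\sgn(u-t)$ and $\pi_{1/2}(x):=\int_2^x\frac{dv}{2\sqrt v\log v}\sim\frac{\sqrt x}{\log x}$. Our main result assumes no conjecture.

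\begin{theorem}\label{theorem: main}
Let $-2<t<2$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $E$ is of congruence type;
\item $t=0$, and $E$ is not the base change of a curve over a subfield of transcendence degree $1$.
\end{enumerate}
Then, for every $B>0$,
$$
\sum_{p\leq x}\big(M_p(\varphi_t)-\ST(\varphi_t)\big)=c_t\,\pi_{1/2}(x)+O\Big(\frac{\sqrt x}{(\log x)^B}\Big)\,,
$$
where
$$
c_0=-\frac{16}{3\pi}\,r+\kappa\,,\qquad c_t=-\frac{2}{3\pi}(4-t^2)^{3/2}\,r\quad\text{for }t\neq0\,.
$$
In case (b) one has $\kappa=0$.
\end{theorem}

In case (a), taking differences gives the second-order term for every interval, with its endpoints counted with weight $1/2$. For $t=0$ the theorem decides Mazur's race whenever $c_0\neq0$.

\begin{corollary}\label{corollary: race}
If $E$ satisfies (a) or (b), then
$$
D_S(x)=\Big(\frac{c_0}{2d+1}+o(1)\Big)\frac{x^{d+1/2}}{\log x}\,.
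$$
For every $r\geq0$, there are curves $E/K$ of rank $r$ with $D_S(x)>0$ for all large $x$, and others with $D_S(x)<0$ for all large $x$.
\end{corollary}

The coefficient of $r$ in $c_0$ is the one in \eqref{equation: MS}. The profile $(4-t^2)^{3/2}$ is the one conjectured in \cite{JOY26} for a different average of elliptic curves. The term $\kappa$, on the other hand, cannot be found from an expansion in characters. For curves of congruence type and rank $0$, every nontrivial irreducible character has second-order term zero (Remark~\ref{remark: characters}). Yet the universal curve with a point of order $5$ has $c_0\approx-0.27$, and the one with a point of order $6$ has $c_0\approx0.60$.

The reason is that $a_s$ is an integer, and that torsion distributes it asymmetrically among residue classes. A smooth test function averages this out, and so does a cut at the moving point $t\sqrt p$ with $t\ne 0$. A cut at $0$ does not. In spectral terms, $\kappa$ comes from modular forms of weight about $\sqrt p$, the range in which the murmurations of \cite{BBLL} occur.

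The theorem does not cover a single curve over $\Q$, nor base changes of one-parameter families that are not of congruence type. For a curve over $\Q$ it suggests that the constant $\kappa$ of its own Galois image should be added to \eqref{equation: MS}. We do not prove this.

After the preliminaries of \S\ref{section: background}, the proof has three steps. In \S\ref{section: BV} we bound sums of Hecke eigenvalues over $p\leq x$, on average over newforms of weight up to $\sqrt x$ divided by a power of $\log x$. In \S\ref{section: modular} we use this to show that, on a modular curve, only the traces within a power of $\log x$ of the cut contribute. These are counted by class numbers, in the manner of the average Lang--Trotter theorems of \cite{FM96}, \cite{DP99}, and \cite{BBIJ05}. In \S\ref{section: proof} we pass from the modular curve to $S$, and the rank enters through the Albanese variety of the fibers.

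In \S\ref{section: application} we draw consequences for families of curves over $\Q$. In \S\ref{section: examples} we compute $\kappa$ for the torsion groups that occur over $\Q$, and we show that $\kappa$ is unbounded. In \S\ref{section: abelian} we extend case (b) to abelian varieties.

\textbf{Notations.} The letters $p$ and $\ell$ denote primes, and we discard the finitely many $p$ with $S(\F_p)=\emptyset$. We put $\cL:=\log x$, $\sgn(0):=0$, and $U_m(\theta):=\sin((m+1)\theta)/\sin\theta$. The functions $\mu,\Lambda,\tau,\phi$ are those of M\"obius, von Mangoldt, the divisor function, and Euler's function. Implied constants may depend on the family, the level, the test function, and the exponents of $\cL$.

\section{Background}\label{section: background}

\subsection{Newforms and primes}

Fix $q\geq1$. For $k\geq2$, let $\cH_k$ be the set of normalized newforms of weight $k$, level dividing $q$, and arbitrary character. It has $O(k)$ elements. For $f\in\cH_k$ with character $\chi_f$, write the Fourier coefficients as $\lambda_f(n)n^{(k-1)/2}$. Then $|\lambda_f(n)|\leq\tau(n)$ by Deligne, and
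\begin{equation}\label{equation: hecke}
\lambda_f(mn)=\sum_{e\mid(m,n)}\mu(e)\chi_f(e)\lambda_f(m/e)\lambda_f(n/e)\,.
\end{equation}

\begin{lemma}\label{lemma: newforms}
Let $f\in\cH_k$ and let $x\geq k$ be large.
\begin{enumerate}[i)]
\item The residue of $\sum|\lambda_f(n)|^2n^{-s}$ at $s=1$ is $O(\log^3k)$.
\item If $V$ is smooth and supported in $[1/2,3]$, and $y\geq1$, then $\sum_n\lambda_f(n)V(n/y)\ll k\cL^2\|V\|_{C^4}$.
\item If $k\leq\cL^B$ and $y\leq2x$, then $\sum_{p\leq y}\lambda_f(p)\log p\ll x\exp(-c\sqrt\cL)$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue in i) is $L(1,\operatorname{Ad}f)$ up to a bounded factor. The adjoint $L$-function is entire, has a functional equation with analytic conductor $O(k^2)$ \cite{GJ78}, and is $O(\log^3k)$ on $\Re(s)=1+1/\log k$. The Phragm\'en--Lindel\"of principle gives i). For ii), use Mellin inversion and move to the line $\Re(s)=-1/\cL$. There the functional equation gives $L(s,f)\ll k\cL^2(1+|s|)^2$. Part iii) is the prime number theorem \cite[Thm.~5.13]{IK04}, since cusp forms on $\GL_2$ have no Siegel zero \cite{HR95}.
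\end{proof}

We also need the following special case of \cite[Thm.~1.1]{Kou15}.

\begin{theorem}[\cite{Kou15}]\label{theorem: short}
Let $h=x^{1/3}$. For every $B>0$, uniformly for $n\leq x^{1/20}$ and $(u,n)=1$,
$$
\int_x^{2x}\Big|\sum_{\substack{v<p\leq v+h\\ p\equiv u\ (n)}}\log p-\frac h{\phi(n)}\Big|\,dv\ll hx\cL^{-B}\,.
$$
\end{theorem}

\subsection{Elliptic curves with level structure}\label{section: level}

Let $G\subseteq\GL_2(\widehat\Z)$ be open with surjective determinant, and let $N\geq4$ be an even multiple of its level. Let $\omega$ be the permutation character on the cosets of $G$, viewed as a class function on $\GL_2(\Z/N\Z)$. For $p\nmid6N$ and $|a|<2\sqrt p$, define
$$
\cN(a,p):=\sum_{E'}\frac{\omega(\Frob_p|\,E'[N])}{\#\Aut(E')}\,,
$$
where $E'$ runs over the isomorphism classes of elliptic curves over $\F_p$ of trace $a$. For real $v$ and $|a|\leq 2\sqrt v$, define $\theta_{a,v}\in[0,\pi]$ by $a=2\sqrt v\cos\theta_{a,v}$. We will use one spectral and one arithmetic formula for $\cN(a,p)$.

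\begin{lemma}\label{lemma: trace}
There are a level $q$ and integers $n_f=O(1)$, depending only on $G$, such that for all $m\geq1$ and $p\nmid6N$,
$$
\sum_a\cN(a,p)U_m(\theta_{a,p})=-\sqrt p\sum_{f\in\cH_{m+2}}n_f\lambda_f(p)+O(1)\,.
$$
\end{lemma}

\begin{proof}
Let $\cV$ be the relative $H^1$ of the universal curve over the full modular curve $Y(N)$. By the Lefschetz formula, averaged over $G$, the left side is $-p^{-m/2}$ times the trace of Frobenius on $H^1_c(Y(N)_{\overline\F_p},\Sym^m\cV)^G$. The boundary part of this space has bounded dimension and weights at most $m$, so it contributes $O(1)$. By \cite{Del69}, the parabolic part is a sum of two-dimensional representations attached to newforms of weight $m+2$ and level dividing $N^2$. The multiplicity of $f$ is at most the dimension of the space of vectors of principal level $N$ in its finite adelic representation, which is bounded in terms of $N$.
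\end{proof}

For integers $a,u$ with $(u,N)=1$, put $D=a^2-4u$. Call $b\geq1$ \emph{admissible} if $D/b^2$ is an integer congruent to some $\epsilon\in\{0,1\}$ modulo $4$. In that case set
$$
\gamma_b(a,u):=\frac{a-b\epsilon}2+b\begin{pmatrix}0&(D/b^2-\epsilon)/4\\1&\epsilon\end{pmatrix},\qquad
c_{b,m}(a,u):=\Big(\frac{D/b^2}m\Big)\,\omega(\gamma_b(a,u))\,.
$$
Otherwise set $c_{b,m}(a,u):=0$. The matrix $\gamma_b(a,u)$ has trace $a$ and determinant $u$. The function $c_{b,m}$ is bounded, and it is periodic modulo $4Nb^2m$ in both variables.

\begin{lemma}\label{lemma: deuring}
We have
$$
\cN(a,p)=\frac{\sqrt{4p-a^2}}{2\pi}\sum_{b\geq1}\sum_{m\geq1}\frac{c_{b,m}(a,p)}{bm}\ll\sqrt p\,\log^2p\,.
$$
\end{lemma}

\begin{proof}
The ring of $\F_p$-endomorphisms of a curve of trace $a$ is the order $\mathcal O$ of discriminant $D/b^2$ for some admissible $b$. Each such order occurs for exactly $h(\mathcal O)$ isomorphism classes \cite[\S4]{Sch87}. For these curves $E'[N]\simeq\mathcal O/N\mathcal O$ \cite{Len96}, so Frobenius acts by the matrix $\gamma_b(a,p)$. It remains to apply the class number formula $h(\mathcal O)/\#\mathcal O^\times=\sqrt{|D|}\,L(1,\chi_{D/b^2})/(2\pi b)$ and the bound $L(1,\chi_{D/b^2})\ll\log p$.
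\end{proof}

\subsection{The constant $\kappa$}

Here $N$ may be any multiple of the level. Let $\beta$ be the multiplicative function supported on squarefree integers with $\beta(\ell)=1/(\ell^2-\ell-1)$. The group $\GL_2(\F_\ell)$ has $\ell^2(\ell-1)$ elements of trace $0$, and $\ell(\ell^2-\ell-1)$ elements of each other trace. Hence
\begin{equation}\label{equation: rho}
\rho(a)=\mathfrak S_N\,\rho_N(a)\sum_{\substack{m\mid a\\(m,N)=1}}\beta(m)\,,\qquad\mathfrak S_N:=\prod_{\ell\nmid N}\Big(1-\frac1{(\ell-1)^2(\ell+1)}\Big)\,.
\end{equation}
In particular $\rho$ is bounded.

\begin{lemma}\label{lemma: abel}
The limit in \eqref{equation: kappa} exists and equals
\begin{equation}\label{equation: kappa formula}
\kappa=\frac2\pi\,\mathfrak S_N\sum_{(m,N)=1}\beta(m)\sum_{j=1}^{N-1}\rho_N(mj)\Big(1-\frac{2j}N\Big)\,.
\end{equation}
More generally, let $\Psi$ be an odd function that agrees on $(0,\infty)$ with a Schwartz function taking the value $1$ at $0$. Then $\sum_{a\in\Z}\rho(a)\Psi(a/Y)=\frac\pi2\kappa+O(Y^{-1/2})$ for $Y\geq1$.
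\end{lemma}

\begin{proof}
The function $\psi_m(j):=\rho_N(mj)-\rho_N(-mj)$ is periodic modulo $N$ with mean zero. Euler--Maclaurin summation in each residue class if $m\leq Y$, and the trivial bound if $m>Y$, give
$$
\sum_{j\geq1}\psi_m(j)\Psi(mj/Y)=\sum_{j=1}^{N}\psi_m(j)\Big(\frac12-\frac jN\Big)+O\big(\min(1,m/Y)\big)\,.
$$
The main term is the inner sum in \eqref{equation: kappa formula}. Now use \eqref{equation: rho} and the convergence of $\sum\beta(m)m^{1/2}$. The choice $\Psi(\xi)=\sgn(\xi)e^{-|\xi|}$ gives the first assertion.
\end{proof}

\section{Hecke eigenvalues at primes in large weight}\label{section: BV}

This section is devoted to the following analogue of the Bombieri--Vinogradov theorem, in which the weight plays the role of the modulus.

\begin{theorem}\label{theorem: BV}
For every $B>0$ there is $B_1>0$ such that, for $Q\leq\sqrt x\,\cL^{-B_1}$ and $x\leq y\leq2x$,
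$$
\sum_{2\leq k\leq Q}\frac1k\sum_{f\in\cH_k}\Big|\sum_{x<p\leq y}\lambda_f(p)\log p\Big|\ll x\cL^{-B}\,.
$$
\end{theorem}

We first need a large sieve inequality. The one of Deshouillers and Iwaniec \cite{DI82} has $M^{1+\varepsilon}$ in place of $M$, a loss that our argument cannot absorb. We remove it by restricting automorphic vectors to a horocycle, in the spirit of \cite{BR02} and \cite{Ven10}.

\begin{proposition}\label{proposition: sieve}
For $R\geq2$, $M\geq1/2$, and complex numbers $\alpha_n$,
$$
\sum_{2\leq k\leq R}\ \sum_{f\in\cH_k}\Big|\sum_{M<n\leq2M}\alpha_n\lambda_f(n)\Big|^2\ll(R^2+M)(\log R)^3\sum_n|\alpha_n|^2\,.
$$
\end{proposition}

\begin{proof}
Let $\Gamma=\Gamma_1(q)$ and put
$$
\mathbf n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad\mathbf a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\bar{\mathbf n}(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.
$$
Let $X_+,X_0,X_-$ be the derivatives along $\mathbf n(u),\mathbf a(e^s),\bar{\mathbf n}(w)$. The forms $f$ generate mutually orthogonal discrete series representations in $L^2(\Gamma\backslash\SL_2(\R))$.

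We recall the Kirillov model. For $W\in C_c^\infty(0,\infty)$, the representation of $f$ contains a smooth vector $v_{f,W}$ with
$$
v_{f,W}(\mathbf n(u)\mathbf a(y))=\sum_{n\geq1}\frac{\lambda_f(n)}{\sqrt n}W(ny)e^{2\pi inu}\,,\qquad\|v_{f,W}\|^2=c_f\int_0^\infty|W(y)|^2\frac{dy}y\,.
$$
(The lift of $f$ corresponds to $W_0=y^{k/2}e^{-2\pi y}$, and $v_{f,W}$ is its convolution along $\mathbf n$ with the Fourier transform of $W/W_0$.) By Rankin--Selberg unfolding, $c_f$ is a fixed multiple of the residue in Lemma~\ref{lemma: newforms}~i), so $c_f\ll\log^3R$. The operators $X_+$ and $X_0$ act on $W$ by $2\pi iy$ and $y\,d/dy$. The Casimir operator $X_0^2-X_0+X_+X_-$ acts by $k(k-2)/4$. Therefore
$$
X_-W=\frac1{2\pi iy}\Big(\frac{k(k-2)}4W-y^2W''\Big)\,.
$$

Fix $W$ equal to $1$ on $[1,2]$. Given complex numbers $b_f$, put $v=\sum_fb_fv_{f,W}$. By the above,
\begin{equation}\label{equation: sobolev}
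\|Xv\|^2\ll(\log R)^3\sum_f|b_f|^2\qquad\text{for }X\in\mathcal X:=\{1,\ X_0,\ R^{-2}X_-,\ R^{-2}X_-X_0\}\,.
\end{equation}
Let $\Omega$ be the set of elements $\mathbf n(u)\mathbf a(e^s/M)\bar{\mathbf n}(w)$ with $0\leq u<1$, $0\leq s\leq1$, and $0\leq w\leq R^{-2}$. The Haar measure on $\Omega$ is comparable to $M\,du\,ds\,dw$. Parseval's identity, followed by the one-dimensional Sobolev inequality in $s$ and then in $w$, gives
\begin{equation}\label{equation: restriction}
\sum_{M<n\leq2M}\Big|\sum_fb_f\lambda_f(n)\Big|^2\leq2M\int_0^1|v(\mathbf n(u)\mathbf a(1/M))|^2du\ll R^2\sum_{X\in\mathcal X}\int_\Omega|Xv|^2\,.
\end{equation}

The fibers of $\Omega\to\Gamma\backslash\SL_2(\R)$ have $O(1+M/R^2)$ elements. Indeed, if $\gamma g\in\Omega$, then the bottom row of $\gamma g$ is a primitive vector of the unimodular lattice $\Z^2g$ lying in the rectangle $[0,\sqrt M/R^2]\times[0,\sqrt M]$. This row determines $\gamma$, because $0\leq u<1$. Order these primitive vectors by slope. Consecutive ones form with the origin non-overlapping triangles of area at least $1/2$ inside the rectangle, so there are at most $1+2M/R^2$ of them.

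Thus \eqref{equation: restriction} is $O\big((R^2+M)\sum_X\|Xv\|^2\big)$. With \eqref{equation: sobolev}, this is the dual form of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: BV}]
Put $U=\cL^{B_2}$. In this proof, exponents written $O(1)$ depend only on $B$. We will choose $B_2$ large in terms of $B$, and then $B_1$ large in terms of both.

The weights $k\leq U$ are covered by Lemma~\ref{lemma: newforms}~iii). For $U\leq R\leq Q$, let $\mathcal F$ be the set of the $O(R^2)$ forms with $R<k\leq2R$. It suffices to prove
\begin{equation}\label{equation: block}
\sum_{f\in\mathcal F}\Big|\sum_{x<p\leq y}\lambda_f(p)\log p\Big|\ll Rx\cL^{-B-1}\,.
\end{equation}

Let $\Delta=\cL^{-2B-10}$. Choose a smooth $V$ with values in $[0,1]$ and support in $[1/2,3]$, which equals the indicator function of $(1,y/x]$ outside two intervals of length $\Delta$ and has $\|V\|_{C^4}\ll\Delta^{-4}$. The inner sum in \eqref{equation: block} differs from $\sum_n\Lambda(n)\lambda_f(n)V(n/x)$ by a sum $\sum\alpha_n\lambda_f(n)$ with $\sum|\alpha_n|^2\ll\Delta x\cL^2$. By Cauchy--Schwarz and Proposition~\ref{proposition: sieve}, these differences contribute $O(Rx\Delta^{1/2}\cL^{5/2})$, which is acceptable. We now insert Vaughan's identity, valid for $n>U$:
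$$
\Lambda=\mu_{\leq U}*\log-\mu_{\leq U}*\Lambda_{\leq U}*1+\mu_{>U}*\Lambda_{>U}*1\,.
$$

The first two terms give sums $\sum_{m\leq U^2}\alpha_m\sum_n\lambda_f(mn)V_m(mn/x)$ with $|\alpha_m|\,\|V_m\|_{C^4}\ll\cL^{O(1)}$. By \eqref{equation: hecke}, the inner sum equals
$$
\sum_{e\mid m}\mu(e)\chi_f(e)\lambda_f(m/e)\sum_n\lambda_f(n)V_m(emn/x)\,.
$$
By Lemma~\ref{lemma: newforms}~ii), their total contribution to \eqref{equation: block} is $O(R^3U^3\cL^{O(1)})$.

The third term splits into $O(\cL)$ sums over $M_1<m\leq2M_1$ and $M_2<n\leq2M_2$, where $M_1,M_2\geq U$ and $M_1M_2\asymp x$. Mellin inversion removes $V$ at the cost of a factor $\cL^{O(1)}$. We are left with sums $\sum_{m,n}\alpha_m\alpha'_n\lambda_f(mn)$, where $|\alpha_m|\leq1$ and $|\alpha'_n|\ll\cL$ do not depend on $f$. By \eqref{equation: hecke}, Cauchy--Schwarz, and Proposition~\ref{proposition: sieve}, the sum of their absolute values over $\mathcal F$ is at most
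\begin{align*}
\sum_{e\leq2M_1}\sum_{f\in\mathcal F}\Big|\sum_m\alpha_{em}\lambda_f(m)\Big|\,\Big|\sum_n\alpha'_{en}\lambda_f(n)\Big|
&\ll\cL^4\sum_{e\leq2M_1}\frac{\sqrt x}e(R^2+M_1)^{1/2}(R^2+M_2)^{1/2}\\
&\ll Rx\cL^5\Big(\frac R{\sqrt x}+\frac1{\sqrt U}+\frac1R\Big)\,.
\end{align*}
Since $U\leq R\leq\sqrt x\,\cL^{-B_1}$, both contributions satisfy \eqref{equation: block} for a suitable choice of $B_2$ and $B_1$.
\end{proof}

\section{The Sato--Tate error term on a modular curve}\label{section: modular}

We keep the notations of \S\ref{section: level}. Our goal is the following.

\begin{proposition}\label{proposition: modular}
Let $-2<t<2$. Put $\kappa_t=\kappa$ if $t=0$, and $\kappa_t=0$ otherwise. For every $B>0$,
$$
\sum_{x<p\leq2x}\frac1p\sum_a\cN(a,p)\big(\varphi_t(a/\sqrt p)-\ST(\varphi_t)\big)=\kappa_t\int_x^{2x}\frac{dv}{2\sqrt v\log v}+O(\sqrt x\,\cL^{-B})\,.
$$
\end{proposition}

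We begin with two lemmas on the series of Lemma~\ref{lemma: deuring}. Let $\bar c_{b,m}(a)$ be the mean of $c_{b,m}(a,u)$ over the reduced classes $u$ modulo $4Nb^2m$. The first lemma rests on the interpretation of class numbers as densities of matrices, which is due to Gekeler \cite{Gek03} (see also \cite{DKS17}).

\begin{lemma}\label{lemma: local}
Uniformly for $a\in\Z$ and $Z\geq1$, we have $\displaystyle\sum_{b,m\leq Z}\frac{\bar c_{b,m}(a)}{bm}=\rho(a)+O(Z^{-1/4})$.
\end{lemma}

\begin{proof}
Every nonscalar $\gamma\in M_2(\Z_\ell)$ is uniquely of the form $z+\ell^i\gamma'$, with $0\leq z<\ell^i$ and $\gamma'$ nonscalar modulo $\ell$. Call $i$ the depth of $\gamma$. A pair $(a,u)$ is the trace and determinant of a matrix of depth $i$ exactly when $\ell^i$ is admissible over $\Z_\ell$, and then $(a,u)$ determines $z$. Since $\gamma'$ is conjugate to a companion matrix, the class of $\gamma$ under $\GL_2(\Z_\ell)$ is determined by $a$, $u$, and $i$. The matrix $\gamma_b(a,u)$ has depth $v_\ell(b)$.

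It follows that $\omega(\gamma_b(a,u))$ depends on $b$ only through the primes dividing $N$. Hence $\bar c_{b,m}(a)$ is the product of a bounded factor for the primes dividing $N$ and of one factor for each $\ell\nmid N$. With $i=v_\ell(b)$ and $j=v_\ell(m)$, the latter is the mean over $u\in\Z_\ell^\times$ of $\mathbf 1_{\ell^{2i}\mid D}\big(\frac{D/\ell^{2i}}\ell\big)^j$. Its absolute value is at most $1$, and at most $1/(\ell-1)$ if $i+j=1$. Therefore
$$
\sum_{b,m}\frac{|\bar c_{b,m}(a)|}{(bm)^{3/4}}\ll\prod_\ell\big(1+O(\ell^{-3/2})\big)\ll1\,.
$$
So the complete series differs from its truncation by $O(Z^{-1/4})$, and it remains to identify its factors.

The map $(\Tr,\det)$ is smooth on matrices that are nonscalar modulo $\ell$. The number of nonscalar matrices over $\F_\ell$ with a given characteristic polynomial is $(\ell^2-1)/(1-\chi/\ell)$, where $\chi=1,-1,0$ according as the polynomial has two roots, no root, or a double root. Passing from $\gamma'$ to $\gamma$ multiplies volumes of matrices by $\ell^{-4i}$ and volumes of pairs $(a,u)$ by $\ell^{-3i}$. Give $\GL_2(\Z_\ell)$ and $\Z_\ell\times\Z_\ell^\times$ their Haar probability measures. The ratio of their additive volumes is $1-\ell^{-2}$, so the matrices of depth $i$ push forward to the density
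$$
\ell^{-i}\Big(1-\Big(\frac{D/\ell^{2i}}\ell\Big)\frac1\ell\Big)^{-1}=\sum_{j\geq0}\ell^{-i-j}\Big(\frac{D/\ell^{2i}}\ell\Big)^j
$$
on the set where $\ell^i$ is admissible.

Take the product over $\ell\mid N$ and integrate over $u$. We find that $\sum_{b,m\mid N^\infty}\bar c_{b,m}(a)/(bm)$ is a density for the image of $\omega(\gamma)\,d\gamma$ under the trace. By Frobenius reciprocity, this image is the distribution of the trace on the projection of $G$ to $\prod_{\ell\mid N}\GL_2(\Z_\ell)$, which has density $\rho_N$. Both densities are continuous, the first by uniform convergence, so they agree at every $a$. In the same way, the factor at $\ell\nmid N$ is $\rho_\ell(a)$.
\end{proof}

For a negative discriminant $D$, let $\mathcal E_Z(D)$ be the sum over admissible $b$ of $b^{-1}\big|\sum_{m>Z}\big(\frac{D/b^2}m\big)\frac1m\big|$ for $b\leq Z$, and of $b^{-1}L(1,\chi_{D/b^2})$ for $b>Z$. Truncating the series of Lemma~\ref{lemma: deuring} to $b,m\leq Z$ changes it by $O(\mathcal E_Z(a^2-4p))$.

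\begin{lemma}\label{lemma: tail}
For $2\leq Z\leq X^{1/10}$, we have $\sum_{-X\leq D<0}\mathcal E_Z(D)\ll XZ^{-1/4}\log X$.
\end{lemma}

\begin{proof}
The terms with $b>Z$ contribute $O(\sum_{b>Z}Xb^{-3}\log X)$. For the others it is enough to show that $\sum_D\big|\sum_{m>Z}\big(\frac Dm\big)\frac1m\big|\ll XZ^{-1/4}$. By the P\'olya--Vinogradov inequality, the terms with $m>X^{2/3}$ contribute $O(X^{5/6}\log X)$. The same inequality gives $\sum_D\big(\frac Dn\big)\ll\sqrt n\log n$ when $n$ is not a square. Expanding the square, we obtain
$$
\sum_D\Big|\sum_{Z<m\leq X^{2/3}}\Big(\frac Dm\Big)\frac1m\Big|^2\ll X\sum_{n>Z}\frac{\tau(n^2)}{n^2}+X^{2/3}\log X\ll XZ^{-1/2}\,.
$$
We conclude by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: modular}]
Let $B_1$ be as in Theorem~\ref{theorem: BV}, and set
$$
H=\cL^{B+B_1+2},\qquad Q=\sqrt x/H,\qquad Z=H^{12}\,.
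$$
Errors of size $O(\sqrt x\,\cL^2/H)$ are acceptable. Write $t=2\cos\theta_0$ with $0<\theta_0<\pi$, and let $F(\theta)=\varphi_t(2\cos\theta)$. Fix a real even Schwartz function $\eta$ whose transform $\widehat\eta(y)=\int\eta(\xi)e^{-iy\xi}d\xi$ is supported in $[-1,1]$ and equals $1$ near $0$. Put
$$
P(\theta):=\int_\R F(\theta+\xi/Q)\eta(\xi)\,d\xi\,,\qquad\Psi:=\sgn-\sgn*\,\eta\,.
$$
The function $\Psi$ is as in Lemma~\ref{lemma: abel}. Since $F(\theta)=\sgn(\theta_0-\theta)$ on a neighborhood of $[0,\pi]$,
\begin{equation}\label{equation: split}
F(\theta)=P(\theta)+\Psi\big(Q(\theta_0-\theta)\big)+O(Q^{-10})\qquad(0\leq\theta\leq\pi)\,.
\end{equation}

\emph{Step 1: the polynomial part.} The Fourier coefficients of $P$ are $\widehat P(m)=\widehat F(m)\widehat\eta(m/Q)$. Hence $P=\sum_{0\leq m\leq Q}b_mU_m$ with $b_m=\widehat P(m)-\widehat P(m+2)\ll1/(m+1)$. For large $x$ we have $b_0=\widehat F(0)-\widehat F(2)=\ST(\varphi_t)$. By Lemma~\ref{lemma: trace}, the contribution of $P-b_0$ is
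$$
\ll\sum_{3\leq k\leq Q+2}\frac1k\sum_{f\in\cH_k}\Big|\sum_{x<p\leq2x}\frac{\lambda_f(p)}{\sqrt p}\Big|+\cL\,.
$$
This is $O(\sqrt x\,\cL^{-B})$ by Theorem~\ref{theorem: BV} and partial summation.

\emph{Step 2: truncation.} Put $\xi(a,v):=Q(\theta_0-\theta_{a,v})$. By \eqref{equation: split} it remains to evaluate
$$
\Sigma:=\sum_{x<p\leq2x}\frac1p\sum_a\cN(a,p)\Psi(\xi(a,p))\,.
$$
For fixed $v\in[x,2x]$, the numbers $\xi(a,v)$ are spaced $\gg1/H$ apart. Thus there are $O(H^2)$ integers $a$ with $|\xi(a,v)|\leq H$, and the sum of $|\Psi(\xi(a,v))|$ over the others is $O(1/H)$. By the bound in Lemma~\ref{lemma: deuring}, the others may be discarded.

We have $a=\sqrt{4p-a^2}\cot\theta_{a,p}$. So a given value of $a^2-4p$ arises from $O(\sqrt x\,H/Q)=O(H^2)$ of the remaining pairs $(a,p)$. By Lemma~\ref{lemma: tail}, restricting to $b,m\leq Z$ then costs $O(H^2\sqrt x\,Z^{-1/4}\cL)$, which is acceptable. We obtain, up to an acceptable error,
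$$
\Sigma=\sum_{b,m\leq Z}\frac1{bm}\sum_a\sum_pc_{b,m}(a,p)w_a(p)\,,\qquad w_a(v):=\frac{\sin\theta_{a,v}}{\pi\sqrt v}\Psi(\xi(a,v))\,,
$$
where $w_a(v)$ is understood to vanish unless $x<v\leq2x$ and $|\xi(a,v)|\leq H$.

\emph{Step 3: the sum over primes.} There are $O(\sqrt x)$ nonzero functions $w_a$. Each has total variation $O(x^{-1/2})$, because $\theta_{a,v}$ is monotone in $v$. Moreover $\sum_a|w_a(v)|\ll H^2x^{-1/2}$.

Let $h=x^{1/3}$, let $n=4Nb^2m$, and fix a reduced class $u$ modulo $n$. Replacing $w_a(p)/\log p$ by the mean of $w_a/\log$ over $[p-h,p]$ gives
$$
\sum_{p\equiv u\ (n)}w_a(p)=\frac1h\int_x^{2x}\frac{w_a(v)}{\log v}\sum_{\substack{v<p\leq v+h\\p\equiv u\ (n)}}\log p\ dv+O(h\cL x^{-1/2})\,.
$$
Theorem~\ref{theorem: short} now shows that, for every $B'$,
$$
\sum_a\Big|\sum_{p\equiv u\ (n)}w_a(p)-\frac1{\phi(n)}\int_x^{2x}\frac{w_a(v)}{\log v}\,dv\Big|\ll\sqrt x\,\cL^{-B'}\,.
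$$
The number of triples $(b,m,u)$ is bounded by a power of $\cL$. We sum over them and apply Lemma~\ref{lemma: local}, whose error term contributes $O(H^2\sqrt x\,Z^{-1/4})$. Up to an acceptable error,
\begin{equation}\label{equation: Sigma}
\Sigma=\sum_a\rho(a)\int_x^{2x}\frac{w_a(v)}{\log v}\,dv\,.
\end{equation}

\emph{Step 4: the main term.} Suppose that $t=0$, and put $Y=2\sqrt v/Q\asymp H$. On the support of $w_a$ we have $a\ll H^2$, $\sin\theta_{a,v}=1+O(H^4/x)$, and $\xi(a,v)=a/Y+O(H^5/x)$. Also $\xi(a,v)$ has the sign of $a$. Hence, by Lemma~\ref{lemma: abel},
$$
\sum_a\rho(a)w_a(v)=\frac1{\pi\sqrt v}\Big(\sum_{a\in\Z}\rho(a)\Psi(a/Y)+O(H^{-1})\Big)=\frac{\kappa+O(H^{-1/2})}{2\sqrt v}\,.
$$
We may assume that $B_1\geq B$, so that $H^{-1/2}\leq\cL^{-B}$. This proves the proposition for $t=0$.

Suppose that $t\neq0$. For each relevant $a$, the condition $|\xi(a,v)|\leq H$ defines an interval of $v$ of length $O(H^2\sqrt x)$. This interval contains $x$ or $2x$ for $O(H^2)$ values of $a$, and these contribute $O(H^4)$ to \eqref{equation: Sigma}. For the other $a$, the substitution $v=a^2/(4\cos^2\theta)$ with $\theta=\theta_0-\xi/Q$ turns the integral into
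$$
\frac1Q\int_{-H}^H\Psi(\xi)J_a(\theta_0-\xi/Q)\,d\xi\,,\qquad J_a(\theta)=\frac{\sin\theta}{\pi\sqrt v\log v}\Big|\frac{dv}{d\theta}\Big|\,.
$$
Here $J_a'\ll\sqrt x$. Since $\Psi$ is odd and decays rapidly, the integral is $O(\sqrt x/Q^2)$. Summing over $a$, we find that the right side of \eqref{equation: Sigma} is $O(H^4)$.
\end{proof}

\section{Proof of Theorem~\ref{theorem: main}}\label{section: proof}

The arguments of this section work in any dimension $g$. All fields are function fields of geometrically irreducible varieties over $\Q$. For an abelian variety $A/K$ we define $a_s$ and $M_p(A/K,\varphi)$ as in \eqref{equation: Mp}, using the trace of Frobenius on $H^1$. We say that $A$ has \emph{big monodromy} if its geometric monodromy group is Zariski dense in $\Sp_{2g}$. This holds for an elliptic curve with transcendental $j$-invariant. Let $\mu_g$ be the distribution of the trace on $\USp(2g)$, so that $\mu_1=\ST$.

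\begin{lemma}\label{lemma: deligne}
Let $A$ and $A'$ be abelian varieties over $K_0$ with a common model $T$, and suppose that $A$ has big monodromy. Let $\psi$ be the character of the Artin representation $\Hom_{\overline\Q K_0}(A',A)\otimes\Q$ of $\operatorname{Gal}(\overline\Q/\Q)$. There is $0<\delta<1/2$ such that, for every $\varphi$ of bounded variation with $\mu_g(\varphi)=0$, we have $M_p(A/K_0,\varphi)\ll p^{-\delta}$ and
$$
\frac1{\#T(\F_p)}\sum_{s\in T(\F_p)}\frac{a_s(A')}{\sqrt p}\,\varphi\Big(\frac{a_s(A)}{\sqrt p}\Big)=\psi(\Frob_p)\int u\varphi(u)\,d\mu_g+O(p^{-\delta})\,.
$$
The first estimate also holds for the mean of $\varphi(a_s/p)$ over $T(\F_{p^2})$.
\end{lemma}

\begin{proof}
After shrinking $T$ and inverting finitely many primes, we may assume that $T$ is the complement of a relative normal crossings divisor in a smooth proper scheme. Every lisse $\ell$-adic sheaf on $T$ is then tame, and its compactly supported cohomology over $\overline\F_p$ agrees with that over $\overline\Q$, compatibly with Frobenius \cite[\S4.7]{Kat80}. Since $T(\C)$ has the homotopy type of a finite complex, the total dimension of this cohomology is at most a constant times the rank of the sheaf.

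Let $\cV$ and $\cV'$ be the relative $H^1$ of $A$ and $A'$. For a nonzero partition $\lambda$ with at most $g$ parts, let $\cV_\lambda\subseteq\cV^{\otimes|\lambda|}$ correspond to the irreducible representation of $\Sp_{2g}$ of highest weight $\lambda$, with character $\chi_\lambda$ and dimension $d_\lambda$. This sheaf is geometrically irreducible and nontrivial.

Let $H_\lambda$ be the space of maps of local systems $\cV_\lambda\to\cV'$ on $T(\C)$. By the theorem of the fixed part \cite[\S4.1]{Del71}, it carries a Hodge structure for which the injection $H_\lambda\otimes\cV_\lambda\to\cV'$ is a morphism of variations of Hodge structure. The types $(|\lambda|,0)$ and $(0,|\lambda|)$ occur in $\cV_\lambda$, whereas $\cV'$ has only the types $(1,0)$ and $(0,1)$. So $H_\lambda=0$ if $|\lambda|\geq2$. If $|\lambda|=1$, then $H_\lambda$ has type $(0,0)$, and so it equals $\Hom_{\overline\Q K_0}(A',A)\otimes\Q$ \cite[\S4.4]{Del71}.

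This determines the top cohomology of $\cV_\lambda$ and of $\cV'\otimes\cV_\lambda$. By the Lefschetz formula and \cite{Del80}, the mean of $\chi_\lambda$ over the normalized Frobenius classes of $T(\F_p)$ or $T(\F_{p^2})$ is $O(d_\lambda p^{-1/2})$. The mean over $T(\F_p)$ of $p^{-1/2}a_s(A')\chi_\lambda$ is $\psi(\Frob_p)\mathbf 1_{|\lambda|=1}+O(d_\lambda p^{-1/2})$.

By Weyl's integration formula, an interval of length $\varepsilon$ has $\mu_g$-measure $O(\varepsilon^{1/2})$. Write $\varphi$ as a difference of monotone functions, average these over one-sided intervals of length $M^{-2/3}$, and apply Jackson's theorem. This gives uniformly bounded polynomials $P^-\leq\varphi\leq P^+$ on $[-2g,2g]$, of degree at most $M$, with $\mu_g(P^+-P^-)\ll M^{-1/3}$. The functions $P^\pm\circ\Tr$ are combinations of the $\chi_\lambda$ with $|\lambda|\leq M$, with bounded coefficients, and $\sum_{|\lambda|\leq M}d_\lambda\ll M^{O(1)}$. Since $a_s(A')/\sqrt p$ is bounded, all the assertions hold with error $O(M^{-1/3}+M^{O(1)}p^{-1/2})$. Take $M$ to be a small power of $p$.
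\end{proof}

\begin{proposition}\label{proposition: fibers}
Let $A/K_0$ have big monodromy, and let $K_0$ be algebraically closed in $K$. For $\varphi$ of bounded variation and every $B>0$,
\begin{multline*}
\sum_{p\leq x}\big(M_p(A/K,\varphi)-M_p(A/K_0,\varphi)\big)\\
=-2\big(\rk A(K)-\rk A(K_0)\big)\Big(\int u\varphi(u)\,d\mu_g\Big)\pi_{1/2}(x)+O(\sqrt x\,\cL^{-B})\,.
\end{multline*}
\end{proposition}

\begin{proof}
We may assume that $\mu_g(\varphi)=0$ and $K\neq K_0$. Let $X/K_0$ be a smooth projective variety with function field $K$. It is geometrically irreducible, of dimension $e\geq1$. Let $A'$ be its Albanese variety.

Points of $A(K)$ are morphisms $X\to A$, which gives an injection $A(K)/A(K_0)\to\Hom_{K_0}(A',A)$. Its cokernel is killed by the degree of any zero-cycle on $X$. Hence the character $\psi$ of Lemma~\ref{lemma: deligne} contains the trivial character $\rk A(K)-\rk A(K_0)$ times.

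Spread $X$ out to a smooth projective morphism $S\to T$ of models. For $s\in T(\F_p)$, the Weil conjectures and Poincar\'e duality give
$$
\#X_s(\F_p)=p^e\big(1-a_s(A')/p+O(1/p)\big)\,.
$$
In particular $\#S(\F_p)=p^e\,\#T(\F_p)(1+O(p^{-1/2}))$. Summing over the fibers and using both estimates of Lemma~\ref{lemma: deligne}, we get
$$
M_p(A/K,\varphi)=M_p(A/K_0,\varphi)-\frac{\psi(\Frob_p)}{\sqrt p}\int u\varphi(u)\,d\mu_g+O(p^{-1/2-\delta})\,.
$$
The proposition follows from the Chebotarev density theorem with its classical error term.
\end{proof}

\begin{corollary}\label{corollary: twist}
Let $A_0/K_0$ have big monodromy, let $K\supseteq K_0$, and let $D\in K^\times$ be a nonsquare such that $K_0$ is algebraically closed in $K(\sqrt D)$. Let $A/K$ be the twist of $A_0$ by $D$. For odd $\varphi$ of bounded variation and every $B>0$,
$$
\sum_{p\leq x}M_p(A/K,\varphi)=-2\rk A(K)\Big(\int u\varphi(u)\,d\mu_g\Big)\pi_{1/2}(x)+O(\sqrt x\,\cL^{-B})\,.
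$$
\end{corollary}

\begin{proof}
Let $S'\to S$ be an \'etale double cover of models corresponding to $K(\sqrt D)/K$. Above $s\in S(\F_p)$ there are $1+\big(\frac{D(s)}p\big)$ rational points, and $a_s(A)=\big(\frac{D(s)}p\big)a_s(A_0)$. Also $\#S'(\F_p)=\#S(\F_p)(1+O(p^{-1/2}))$. As $\varphi$ is odd, the first estimate of Lemma~\ref{lemma: deligne} gives
$$
M_p(A/K,\varphi)=M_p(A_0/K(\sqrt D),\varphi)-M_p(A_0/K,\varphi)+O(p^{-1/2-\delta})\,.
$$
Apply Proposition~\ref{proposition: fibers} to both terms, and use $\rk A(K)=\rk A_0(K(\sqrt D))-\rk A_0(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Note that $\int u\varphi_t(u)\,d\ST=(4-t^2)^{3/2}/(3\pi)$.

(a) Let $\cW$ be the scheme of nonsingular short Weierstrass equations. Its function field is identified with $\Q(z^4a_4,z^6a_6)$, and the torsion of its universal curve $E_0$ generates an extension with Galois group $\GL_2(\widehat\Z)$. Let $K_0$ be the algebraic closure of this field in $K(z)$. By hypothesis, $K_0$ is the fixed field of an open subgroup, which is the Galois image for $E_0/K_0$. The curves $E_0$ and $E$ become isomorphic over $K(z)$, and both $K_0$ and $K$ are algebraically closed in $K(z)$. Hence this subgroup is $G$.

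A model of $K_0$ is therefore the finite \'etale cover $\cW_G\to\cW$ over $\Z[1/6N]$ given by the cosets of $G$. A curve $E'/\F_p$ has $(p-1)/\#\Aut(E')$ Weierstrass equations, and $\omega(\Frob_p|\,E'[N])$ rational points of $\cW_G$ lie above each. Put $\varphi=\varphi_t-\ST(\varphi_t)$. Since $\#\cW_G(\F_p)=p^2+O(p^{3/2})$ and $M_p(E_0/K_0,\varphi)\ll p^{-\delta}$, we have
$$
M_p(E_0/K_0,\varphi)=\frac1p\sum_a\cN(a,p)\varphi(a/\sqrt p)+O(p^{-1/2-\delta})\,.
$$
By Proposition~\ref{proposition: modular} and a dyadic decomposition, the sum of this over $p\leq x$ is $\kappa_t\pi_{1/2}(x)+O(\sqrt x\,\cL^{-B})$.

The field $K_0$ embeds in a purely transcendental extension of the function field of a component of $Y(N)_\C$, and $E_0$ becomes the universal curve there. An elliptic modular surface has finitely many sections \cite{Shi72}, so $\rk E_0(K_0)=0$. Finally, passing from $K$ to $K(z)$ changes neither the rank nor the averages $M_p$. Proposition~\ref{proposition: fibers} for $K(z)/K_0$ completes the proof.

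(b) Let $K_0$ be the algebraic closure of $\Q(j)$ in $K$, and let $E_0/K_0$ have invariant $j$. Then $E$ is the twist of $E_0$ by some $D\in K^\times$, and the hypothesis implies that $D\notin K_0^\times K^{\times2}$. The algebraic closure of $K_0$ in $K(\sqrt D)$ has degree at most $2$ over $K_0$. If it were $K_0(\sqrt{D_0})\neq K_0$, we would have $D\in D_0K^{\times2}$. So it is $K_0$, and Corollary~\ref{corollary: twist} gives the formula with constant $-16r/(3\pi)$.

Moreover $\sqrt D\notin K\overline{K_0}$. An automorphism that fixes $K\overline{K_0}$ and moves $\sqrt D$ acts as $-1$ on the torsion of $E$. Thus $-1\in G$ and $\kappa=0$.
\end{proof}

\begin{remark}\label{remark: characters}
In case (a), let $\varphi$ be a polynomial. Lemmas~\ref{lemma: trace} and~\ref{lemma: newforms}~iii) then take the place of Proposition~\ref{proposition: modular}, and the constant is $-2r\int u\varphi\,d\ST$. So the standard character has constant $-2r$, and all higher symmetric powers have constant $0$. When $\kappa\neq0$, adding these up along the character expansion of the sign function gives the wrong answer.
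\end{remark}

\begin{proof}[Proof of Corollary~\ref{corollary: race}]
The points of degree $1$ contribute $\sum_{p\leq x}\big(p^dM_p(\sgn)+O(p^{d-1/2-\delta})\big)$. Theorem~\ref{theorem: main} and partial summation give the stated main term. By Lemma~\ref{lemma: deligne}, the points of degree $2$ contribute $O(\sum_{p\leq\sqrt x}p^{2d-\delta})$. There are $O(x^{d+1/3})$ points of higher degree. The last assertion is proved in \S\ref{example: unbounded}.
\end{proof}

\section{An application to families of elliptic curves over $\Q$}\label{section: application}

Suppose that $K=\Q(T_1,\dots,T_d)$, that $a_4,a_6\in\Z[T_1,\dots,T_d]$, and that $E$ satisfies (a) or (b). Let $\Delta$ be the discriminant. For $s\in\Z^d$, put $\epsilon_p(s)=\sgn a_p(E_s)$ if $p\nmid6\Delta(s)$, and $\epsilon_p(s)=0$ otherwise. Then $D_s(x):=\sum_{p\leq x}\epsilon_p(s)$ is Mazur's race for the curve $E_s/\Q$.

\begin{corollary}
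Let $X\geq x^3$, and let $s$ be uniformly distributed in $\Z^d\cap[-X,X]^d$.
\begin{enumerate}[i)]
\item The mean of $D_s(x)$ is $c_0\pi_{1/2}(x)+O(\sqrt x\,\cL^{-B})$.
\item The probability that $D_s(x)>0$ is $\dfrac12+\dfrac{c_0}{\sqrt{2\pi\log x}}+O(\cL^{-3/2})$.
\item With probability tending to $1$ as $x\to\infty$, one has $\displaystyle\sum_{p\leq x}\frac{\epsilon_p(s)}{\sqrt p}=\Big(\frac{c_0}2+o(1)\Big)\log\log x$.
\end{enumerate}
In ii), the probability is understood in the limit $X\to\infty$.
\end{corollary}

\begin{proof}
The function $\epsilon_p$ is periodic modulo $p$. On $\F_p^d$ it has mean $M_p(\sgn)+O(1/p)$, and variance $1+O(p^{-\delta})$ by Lemma~\ref{lemma: deligne}. The mean over the box of a bounded function of period $n$ differs from its mean over residue classes by $O(n/X)$. This gives i).

In the limit $X\to\infty$ the $\epsilon_p$ are independent. The mean of $D_s(x)$ divided by its standard deviation is $c_0\cL^{-1/2}+O(\cL^{-3/2})$, so ii) follows from the Berry--Esseen theorem.

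By partial summation, the sum in iii) has mean $\frac{c_0}2\log\log x+O(1)$. Its variance is at most $\sum_{p\leq x}1/p+O(x^3/X)$. Now apply Chebyshev's inequality.
\end{proof}

Part iii) measures the bias with the weights of Aoki and Koyama \cite{AK23}. It says that, for almost every member of the family, the signs of the traces alone determine $c_0$.

\section{Examples}\label{section: examples}

Let $T$ be $\Z/N\Z$, or $\Z/2\Z\times\Z/N\Z$ with $N$ even. Let $G$ be the pointwise stabilizer of a copy of $T$ in $(\Q/\Z)^2$, and let $E$ be the universal curve over the function field of $\cW_G$. For $N\geq4$ one may use the modular curve instead, since $\cW_G$ is birational to its product with $\mathbb G_m$. This curve is of congruence type and has rank $0$. Replacing $K$ by the function field of $E^r$, that is, marking $r$ more points, preserves the congruence type and $G$, and raises the rank to $r$.

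On $G$ the trace is $1+\det$ modulo $N$. So $\rho_N(a)=\frac n{\phi(n)}\mathbf 1_{(a-1,n)=1}$, where $n$ is the radical of $N$. Detecting the coprimality by M\"obius inversion in \eqref{equation: kappa formula}, we find that $\kappa$ equals
\begin{equation}\label{equation: kappan}
\kappa(n):=\frac{2n\,\mathfrak S_n}{\pi\,\phi(n)}\sum_{(m,n)=1}\beta(m)\sum_{\substack{e\mid n\\e>1}}\mu(e)\Big(1-2\Big\{\frac{\overline m}e\Big\}\Big)\,,
\end{equation}
where $\overline m$ is the inverse of $m$ modulo $e$ and $\{\cdot\}$ is the fractional part.

\subsection{Example 1: The torsion groups over $\Q$}

The inner sum in \eqref{equation: kappan} vanishes for $n=1,2$. It equals $-\frac13\big(\frac m3\big)$ for $n=3$, and $\frac13\big(\frac m3\big)$ for $n=6$. Since $\beta(2)=1$, the Euler factor at $2$ forces $\kappa(3)=0$, while
$$
\kappa(6)=\frac2\pi\prod_{\ell\geq5}\Big(1+\frac{\big(\frac\ell3\big)\ell-1}{(\ell-1)^2(\ell+1)}\Big)>0\,.
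$$
Evaluating the remaining cases numerically, we get the following values, to two decimal places.
$$
\begin{array}{c|c|c|c|c|c}
T&\Z/5&\Z/6,\ \Z/12,\ \Z/2\times\Z/6&\Z/7&\Z/10&\text{the other nine groups}\\\hline
\kappa&-0.27&0.60&-0.15&0.14&0
\end{array}
$$
All fifteen parameter spaces are rational, so \S\ref{section: application} applies to them. For instance, the curves $y^2+(1-s)xy-sy=x^3-sx^2$, which have a point of order $5$ and generic rank $0$, are biased towards negative traces.

\subsection{Example 2: A point of order $6$}

Let $\sigma_p$ be the sum of $\sgn(a_s)$ over $Y_1(6)(\F_p)$. Twisting shows that $\sigma_p=0$ for $p\equiv2\pmod 3$. For the other primes between $5$ and $100$, Lemma~\ref{lemma: deuring} gives
$$
\begin{array}{c|rrrrrrrrrrr}
p&7&13&19&31&37&43&61&67&73&79&97\\\hline
\sigma_p&0&2&0&-4&14&-4&10&-12&18&4&18
\end{array}
$$
The total is $46$, and the main term $\frac12\kappa(6)\sum_{5\leq p\leq100}\sqrt p$ given by Theorem~\ref{theorem: main} is about $44.5$. By contrast, the sum of the traces themselves equals $-4$ for each prime in the table.

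\subsection{Example 3: Torsion can outweigh any rank}\label{example: unbounded}

\begin{proposition}\label{proposition: unbounded}
The numbers $\kappa(n)$ are unbounded above and below.
\end{proposition}

\begin{proof}
For $v\in\widehat\Z^\times$, put $F(v):=\sum_{m>1}\beta(m)(1-2\{v/m\})$. Then $F$ is odd and $F(1)>0$. Fix $v_1,\dots,v_k\in\widehat\Z^\times$. By Dirichlet's theorem, we can let distinct primes $\ell_1,\dots,\ell_k$ tend to infinity with $\ell_i\to v_i^{-1}$ in $\widehat\Z$. Take $n=\ell_1\cdots\ell_k$ in \eqref{equation: kappan}, and use the reciprocity law $\overline m/e\equiv1/(me)-\overline e/m\pmod1$. Dominated convergence gives
$$
\kappa(n)\longrightarrow\frac{2\,\mathfrak S_1}\pi\Big(F(1)-1-\sum_{I\subseteq\{1,\dots,k\}}(-1)^{|I|}F\Big(\prod_{i\in I}v_i\Big)\Big)\,.
$$
If all $v_i=-1$, the last sum is $2^kF(1)$. So $\kappa(n)$ is unbounded below.

Now let $v$ have component $2$ at the prime $5$ and component $1$ elsewhere. Take $v_1=v_2=v_3=v$ and all other $v_i=-1$. The last sum is then $2^{k-3}\Phi$, where $\Phi=F(1)-3F(v)+3F(v^2)-F(v^3)$. Only the $m$ divisible by $5$ contribute to $\Phi$. For $m=5,10,15,30$, the coefficients of $\beta(m)$ are $-\frac85,-\frac45,\frac{14}5,-\frac85$. All the others are at most $8$ in absolute value. Since $\beta(2)=1$, $\beta(3)=\frac15$, and $\prod_{\ell\geq7}(1+\beta(\ell))<1.1$, we obtain
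$$
\frac\Phi{\beta(5)}\leq-\frac{12}5+\frac15\cdot\frac65+8\cdot\frac{12}5\cdot\frac1{10}<0\,.
$$
So $\kappa(n)$ is unbounded above.
\end{proof}

Given $r$, the universal curve over $Y_1(n)$ with $r$ marked points has $c_0=\kappa(n)-16r/(3\pi)$, which takes both signs as $n$ varies. This completes the proof of Corollary~\ref{corollary: race}.

\section{Sign bias for abelian varieties}\label{section: abelian}

Corollary~\ref{corollary: twist} makes no use of modular forms, and it decides the race in higher dimension for the families to which it applies. Put $m_g:=\int_{\USp(2g)}|\Tr|$, so that $m_1=8/(3\pi)$.

\begin{theorem}
Let $A/K$ be as in Corollary~\ref{corollary: twist}. Let $r$ be its rank, $S$ a model, and $d$ the transcendence degree of $K$. Then
$$
D_S(x)=-\Big(\frac{2m_g\,r}{2d+1}+o(1)\Big)\frac{x^{d+1/2}}{\log x}\,.
$$
In particular, if $A(K)$ is infinite, the negative traces lead for all large $x$.
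\end{theorem}

\begin{proof}
The variety $A$ has big monodromy, because $A_0$ does. Take $\varphi=\sgn$ in Corollary~\ref{corollary: twist} and repeat the proof of Corollary~\ref{corollary: race}.
\end{proof}

For example, let $A$ be the Jacobian of the generic curve $y^2=F(x)$ with $\deg F=2g+1$ and $n$ marked points. Write $F=DF_0$ with $F_0$ monic. Let $K_0$ be the field generated by the coefficients of $F_0$, and let $A_0$ be the Jacobian of $C_0:y^2=F_0(x)$, which has big monodromy \cite[Ch.~10]{KS99}. The field $K(\sqrt D)$ is the function field of $C_0^n\times\mathbb P^1$ over $K_0$, so the theorem applies. The Albanese variety of this product is $A_0^n$. Hence the marked points form a basis of $A_0(K(\sqrt D))/A_0(K_0)$ after tensoring with $\Q$. They change sign with $\sqrt D$, and therefore $r=n$.

We expect a term analogous to $\kappa$ for the universal abelian variety over a Siegel modular variety with level structure. Our argument would require a version of Theorem~\ref{theorem: BV} for Siegel modular forms, and we leave this open.

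\end{document}
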